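\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Sums of four polygonal numbers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E25, 11E41, 11D85}
\keywords{Polygonal numbers, Hurwitz class numbers, sums of three squares}

\begin{abstract}
Li and Wang used Jacobi forms to express the number of representations of an integer by four generalized $m$-gonal numbers in terms of Hurwitz class numbers. We give a short proof that assumes only the reduction of positive definite binary quadratic forms. It includes a proof of Gauss's three-square formula, whose main step is the summation of two geometric series. We also recover the formulas of Li and Wang for $\vartheta(\tau,z)^4$ and for sums of four squares with a linear condition.
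\end{abstract}

\maketitle

\section{Introduction}
For $m\geq 3$, the generalized $m$-gonal numbers are the values of
$$
p_m(\ell)=(m-2)\frac{\ell(\ell-1)}{2}+\ell, \qquad \ell\in\ZZ.
$$
Given $N\in\NN=\{0,1,2,\dots\}$, let $R_{m,t}(N)$ count the integer solutions of $p_m(\ell_1)+\cdots+p_m(\ell_t)=N$. The classical theorems of Lagrange, Gauss and Cauchy provide solutions when $t=m$, and Jacobi evaluated $R_{4,4}(N)$ as a divisor sum. Li and Wang \cite{LW} found a formula for $R_{m,4}(N)$ that holds for every $m$.

Their formula involves the Hurwitz class number $H(D)$. For $D>0$ this is the number of $\SL_2(\ZZ)$-classes of positive definite integral binary quadratic forms of discriminant $-D$, where the classes of multiples of $x^2+y^2$ and $x^2+xy+y^2$ have weights $1/2$ and $1/3$. Thus $H(D)=0$ for $D\equiv1,2\pmod 4$. One sets $H(0)=-1/12$ and
$$
H^{(2)}(D)=H(4D)-2H(D) \qquad\text{for } D\equiv 0,3 \pmod 4.
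$$

\begin{theorem}[Li--Wang]\label{th:main}
Let $m\geq1$ and $N\geq 0$ be integers. Then
\begin{equation}\label{eq:main}
R_{m+2,4}(N)=\sum_{(n,r),\; 2\mid r}12H^{(2)}(4n-r^2)+\sum_{(n,r),\; 2\nmid r}12H(4n-r^2),
\end{equation}
where $(n,r)$ runs over the pairs in $\NN\times\ZZ$ with $n$ odd, $4n\geq r^2$ and $mn/2-r+2-m/2=N$.
\end{theorem}

Li and Wang obtain \eqref{eq:main} by specializing an identity for the Jacobi theta series
$$
\vartheta(\tau,z)=\sum_{x\in\ZZ,\;2\nmid x}(-1)^{(x-1)/2}q^{x^2/8}\zeta^{x/2},\qquad q=e^{2\pi i\tau},\quad \zeta=e^{2\pi iz}.
$$

\begin{theorem}[Li--Wang]\label{th:theta}
With $n$ running over the positive odd integers,
$$
\vartheta(2\tau,2z)^4=\sum_{n}\Bigg(\sum_{\substack{r^2\leq 4n\\ 2\mid r}}12H^{(2)}(4n-r^2)\zeta^{2r}-\sum_{\substack{r^2\leq 4n\\ 2\nmid r}}12H(4n-r^2)\zeta^{2r}\Bigg)q^n.
$$
\end{theorem}

Their proof starts from the theorem of Boylan, Skoruppa and Zhou \cite{BSZ} that the numbers $H^{(2)}(D)$ are the coefficients of a Jacobi form. It then uses Hecke operators, the structure theorem for weak Jacobi forms, and a computation of the dimension of a space of Jacobi forms on $\Gamma_0(4)$.

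In this paper we prove both theorems by direct counting. The substitution in Cauchy's lemma (see \cite{Nat87}) reduces them to the following theorem on three squares.

\begin{theorem}[Gauss]\label{th:Gauss}
For every $D\in\NN$ we have $R_{4,3}(D)=12H(4D)-24H(D)$.
\end{theorem}

Since this theorem carries the real difficulty, we prove it as well. Gauss \cite[Art.~291--292]{Gau} relied on his theory of ternary forms and genera, and Kronecker on elliptic functions. Uspensky and Heaslet \cite[Chapter XIII]{UH} use Liouville's identities. Weil \cite{Wei} treats $D\equiv3\pmod 8$ by evaluating a four-square count and a sum of class numbers as divisor sums. The recent proofs of Mortenson \cite{Mor17} and O'Sullivan \cite{OS} rest on a $q$-series identity of Andrews, Krammer and Crandall \cite{And,Kra,Cra}, which needs a separate proof. Mortenson derives it from an identity for Appell--Lerch sums.

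Our argument runs as follows. By symmetry, the quantity $x^2+y^2+z^2-3r^2$ sums to zero over the integer solutions of $x^2+y^2+z^2+r^2=n$. Hence $f=R_{4,3}$ satisfies
\begin{equation}\label{eq:rec}
f(0)=1,\qquad \sum_{r\in\ZZ,\; r^2\leq n}(n-4r^2)f(n-r^2)=0\quad (n\geq1).
\end{equation}
These conditions determine $f$, because $f(n)$ appears with coefficient $n$. For the class number expression in Theorem \ref{th:Gauss}, the sum in \eqref{eq:rec} becomes a signed sum of $(a-r)(b+r)$ over solutions of $ab+bc+ca+r^2=n$. Once $u=a-r$ and $v=b+r$ are fixed, this equation is linear, so its solutions are counted by two geometric series. The count is even in $u$ and in $v$, whereas $uv$ is odd in each, and so the sum vanishes. No modular form, theta function identity, four-square theorem or previously known class number relation is needed.

Several ingredients are classical. The recurrence \eqref{eq:rec} is the standard one for sums of squares, familiar from Liouville's method for an even number of squares \cite[Chapter 14]{Nat00}. The link between class numbers and $ab+bc+ca$ is in Mordell \cite{Mor23}, and is also used in \cite{Mor17,OS}. Comparing the two sides by a recurrence is the plan of \cite{Wei}, which is the closest earlier proof, and the evenness in $u$ is akin to the symmetry lemma for linear equations used there. Our contribution is to verify \eqref{eq:rec} for class numbers through the weight $(a-r)(b+r)$, which leaves no divisor sum to evaluate.

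The same paper of Li and Wang contains a second formula, proved with Siegel modular forms. Let $\rho(n,r,m)$ be the number of pairs $(x,y)\in\ZZ^4\times\ZZ^4$ with $x\cdot x=n$, $x\cdot y=r$ and $y\cdot y=m$.

\begin{theorem}[Li--Wang]\label{th:rho}
Let $n\geq1$, $m\geq 0$ and $r$ be integers with $r^2\leq nm$. Put $\kappa=3$ if $n$ and $m$ are both even, and $\kappa=1$ otherwise. Then
$$
\rho(n,r,m)=96\kappa\sum_{\substack{d>0,\;2\nmid d\\ d\mid(n,r,m)}}d\,H^{(2)}\Big(\frac{4(nm-r^2)}{d^2}\Big).
$$
\end{theorem}

When $\kappa=3$, the formula in \cite{LW} has $H^{(2)}(4D)+2H^{(2)}(D)$ in place of $3H^{(2)}(4D)$, where $D=(nm-r^2)/d^2\equiv 0,3\pmod 4$. The two agree by Remark \ref{rem:H2}. We deduce Theorem \ref{th:rho} from Theorem \ref{th:Gauss} by factoring quaternions, a method that Pall and Taussky \cite{PT} applied to this counting problem.

Section \ref{sec:class} contains two short lemmas on class numbers, and Section \ref{sec:proof} proves Theorems \ref{th:main}--\ref{th:Gauss}. Section \ref{sec:rho}, on which nothing else depends, proves Theorem \ref{th:rho}.

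\section{Hurwitz class numbers and reduced forms}\label{sec:class}
The only result that we quote for Theorems \ref{th:main}--\ref{th:Gauss} is the following (see \cite[Section 5.3]{Coh}). Every class of positive definite forms contains exactly one form $Ax^2+Bxy+Cy^2$ that is \textit{reduced}, meaning that $|B|\leq A\leq C$, with $B\geq0$ if $|B|=A$ or $A=C$.

Put $w(0)=1/2$ and $w(t)=1$ for $t\geq1$. From now on $a,b,c$ range over $\NN$, and the \textit{weight} of the triple $(a,b,c)$ is $w(a,b,c)=w(a)w(b)w(c)$.

\begin{lemma}\label{lem:triples}
For $D>0$,
$$
3H(D)=\sum_{\substack{ab+bc+ca=D\\ a\equiv b\equiv c\;(\mathrm{mod}\;2)}}w(a,b,c),\qquad\quad 3H(4D)=\sum_{ab+bc+ca=D}w(a,b,c).
$$
\end{lemma}

\begin{proof}
The substitution $(a,b,c)=(B,2A-B,2C-B)$ matches the triples $a\leq b\leq c$ of the first sum with the integers $0\leq B\leq A\leq C$ such that $4AC-B^2=D$. The table lists the contribution to $H(D)$ of the reduced forms among $Ax^2\pm Bxy+Cy^2$, and the total weight of the distinct permutations of $(a,b,c)$.
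$$
\begin{array}{l|l|c|c}
\text{form}&\text{triple}&\text{contribution}&\text{total weight}\\ \hline
0<B<A<C&0<a<b<c&2&6\\
0<B=A<C&0<a=b<c&1&3\\
0<B<A=C&0<a<b=c&1&3\\
0<B=A=C&0<a=b=c&1/3&1\\
0=B<A<C&0=a<b<c&1&3\\
0=B<A=C&0=a<b=c&1/2&3/2
\end{array}
$$
This gives the first formula. When it is applied to $4D$, all of $a,b,c$ must be even, and halving them gives the second.
\end{proof}

Write $g(D)=12H(4D)-24H(D)$ for $D\in\NN$, so that $g(0)=1$. The integer $ab+bc+ca+a+b+c$ is even exactly when $a\equiv b\equiv c\pmod 2$. Lemma \ref{lem:triples} therefore gives
\begin{equation}\label{eq:g}
\sum_{ab+bc+ca=D}(-1)^{a+b+c}\,w(a,b,c)=-\frac{(-1)^D}{4}\,g(D)\qquad(D>0).
\end{equation}

The next lemma is well known, and it also follows quickly from Lemma \ref{lem:triples}.

\begin{lemma}\label{lem:3mod8}
If $D\equiv 3\pmod 8$, then $H(4D)=4H(D)$, and hence $g(D)=24H(D)$.
\end{lemma}

\begin{proof}
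Every solution of $ab+bc+ca=D$ has at least two odd entries. Let $O$ (resp.\ $E$) be the total weight of the solutions with $a,b$ odd and $c$ odd (resp.\ even). Then $3H(D)=O$ and $3H(4D)=O+3E$, so we must show that $O=E$. By the symmetry between $a$ and $b$, we may restrict both counts to $b=a+2d$ with $d\in\NN$, using the weight $2w(c)w(d)$. The equation becomes
$$
2(a+c)(a+d)=D+a^2.
$$
The right-hand side is $4$ modulo $8$, so $c$ and $d$ have opposite parities. Exchanging $c$ and $d$ gives $O=E$.
\end{proof}

\section{A proof of Theorem \ref{th:Gauss} and applications}\label{sec:proof}
We begin with the two geometric series. For $u,v\in\ZZ$, define a rational function of $q$ by
\begin{equation}\label{eq:F}
F(u,v)=\frac{(-1)^vq^{u^2}-(-1)^uq^{v^2}}{4}\cdot\frac{1-q^{v-u}}{1+q^{v-u}}\cdot\frac{1-q^{v+u}}{1+q^{v+u}}.
\end{equation}

\begin{lemma}\label{lem:F}
If $u+v>0$, then, as a power series in $q$,
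$$
F(u,v)=\sum_{\substack{a,b,c\in\NN,\;r\in\ZZ\\ a-r=u,\;b+r=v}}(-1)^{a+b+c+r}\,w(a,b,c)\,q^{ab+bc+ca+r^2}.
$$
\end{lemma}

\begin{proof}
Let $k=u+v$. Substituting $r=a-u$ and $b=k-a$, we get
$$
ab+bc+ca+r^2=u^2+(v-u)a+(v+u)c,\qquad a+b+c+r=v+a+c.
$$
With $x=q^{v-u}$ and $y=q^{v+u}$, the sum is therefore $(-1)^vq^{u^2}$ times the product of
$$
\sum_{a=0}^{k}w(a)w(k-a)(-x)^a=\frac{1-(-x)^k}{2}\cdot\frac{1-x}{1+x}
\qquad\text{and}\qquad
\sum_{c=0}^\infty w(c)(-y)^c=\frac12\cdot\frac{1-y}{1+y}.
$$
Since $(-1)^vq^{u^2}(-x)^k=(-1)^uq^{v^2}$, this is \eqref{eq:F}.
\end{proof}

\subsection{A proof of Theorem \ref{th:Gauss}}
It suffices to show that $g$ satisfies \eqref{eq:rec}. Fix $n\geq1$. By \eqref{eq:F}, we have $F(-u,v)=F(u,v)=F(-u,-v)$ and $F(u,-u)=0$. So $uvF(u,v)$ sums to zero over the square $|u|,|v|\leq 2n$, the regions $u+v>0$ and $u+v<0$ contribute equally, and the line $u+v=0$ contributes nothing. Hence
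\begin{equation}\label{eq:zero}
\sum_{\substack{|u|,|v|\leq 2n\\ u+v>0}}uv\,F(u,v)=0.
\end{equation}
We extract the coefficient of $q^n$ by Lemma \ref{lem:F}. It is the sum of
$$
(-1)^{a+b+c+r}\,w(a,b,c)\,(a-r)(b+r)
$$
over the solutions of $ab+bc+ca=n-r^2$ with $a+b>0$ and $|a-r|,|b+r|\leq 2n$.

First let $r^2<n$. At most one of $a,b,c$ vanishes, so $a+b>0$ and $a,b\leq n$. The side conditions thus hold automatically, and we may average over the permutations of $a,b,c$. This replaces $(a-r)(b+r)=ab+r(a-b)-r^2$ by $(n-r^2)/3-r^2=(n-4r^2)/3$. By \eqref{eq:g}, these solutions contribute
\begin{equation}\label{eq:bulk}
-\frac{(-1)^n}{12}\sum_{r^2<n}(n-4r^2)\,g(n-r^2).
\end{equation}

There are further solutions only if $n=s^2$ with $s\geq1$. They have $r=\pm s$ and $c=0$, and exactly one of $a,b$ is zero. Those with $b=0$ have $v=r$, $-r<u\leq 2n$, sign $(-1)^u$ and weight $1/4$. Taking $r=s$ and $r=-s$ together, they contribute
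$$
\frac s4\sum_{-s<u\leq 2n}(-1)^uu-\frac s4\sum_{s<u\leq 2n}(-1)^uu=\frac s4\sum_{-s<u\leq s}(-1)^uu=\frac{(-1)^nn}{4}.
$$
Those with $a=0$ contribute the same amount, by the symmetry $(a,b,r)\mapsto(b,a,-r)$. Since $g(0)=1$, the total $(-1)^nn/2$ is exactly what the two terms $r=\pm s$ would add to \eqref{eq:bulk}. In all cases, then, \eqref{eq:zero} gives $\sum_{r^2\leq n}(n-4r^2)g(n-r^2)=0$. Therefore $g=R_{4,3}$. \qed

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:theta}}
Any odd integers $x_1,\dots,x_4$ satisfy
\begin{equation}\label{eq:system}
x_1^2+x_2^2+x_3^2+x_4^2=4n,\qquad x_1+x_2+x_3+x_4=2r
\end{equation}
for some odd $n\geq1$ and some $r\in\ZZ$. For such $n$ and $r$, let $S(n,r)$ count the solutions of \eqref{eq:system} in odd integers.

Put $y_j=x_j+x_4-r$ for $j=1,2,3$. The linear map $(x_1,\dots,x_4)\mapsto(r,y_1,y_2,y_3)$ is orthogonal, and its inverse is
$$
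x_4=\frac{r+y_1+y_2+y_3}{2},\qquad x_j=r+y_j-x_4\quad(j=1,2,3).
$$
If integers satisfy $r^2+y_1^2+y_2^2+y_3^2=4n$, then $r,y_1,y_2,y_3$ have the same parity, so the $x_i$ are integers of the same parity. Thus $S(n,r)$ counts the integer solutions of $y_1^2+y_2^2+y_3^2=4n-r^2$ for which $x_4$ is odd. In particular, it vanishes when $r^2>4n$.

If $r$ is even, every solution qualifies, because $x_4\equiv(r/2)^2+\sum_j(y_j/2)^2=n\pmod 2$. If $r$ is odd, exactly half of them qualify, because $y_1\mapsto-y_1$ changes the parity of $x_4$. For $r^2\leq4n$, Theorem \ref{th:Gauss} and Lemma \ref{lem:3mod8} now give
\begin{equation}\label{eq:S}
S(n,r)=\begin{cases}
g(4n-r^2)=12H^{(2)}(4n-r^2),&2\mid r,\\[2pt]
\frac12\,g(4n-r^2)=12H(4n-r^2),&2\nmid r,
\end{cases}
\end{equation}
since $4n-r^2\equiv3\pmod 8$ in the second case.

Finally, with $x_i=1-2\ell_i$ we have
$$
\sum_{i=1}^4p_{m+2}(\ell_i)=\sum_{i=1}^4\Big(m\,\frac{x_i^2-1}{8}+\frac{1-x_i}{2}\Big)=\frac{mn}{2}-r+2-\frac m2.
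$$
So $R_{m+2,4}(N)$ is the sum of $S(n,r)$ over the pairs in Theorem \ref{th:main}, and \eqref{eq:S} proves that theorem. Multiplying out the series for $\vartheta$ gives $\vartheta(2\tau,2z)^4=\sum_{n,r}(-1)^rS(n,r)q^n\zeta^{2r}$, so \eqref{eq:S} also proves Theorem \ref{th:theta}. \qed

\begin{remark}\label{rem:H2}
Reduction modulo $4$ shows that $R_{4,3}(4D)=R_{4,3}(D)$. By Theorem \ref{th:Gauss}, it follows that $H^{(2)}(4D)=H^{(2)}(D)$ for $D\equiv0,3\pmod4$. For such $D>0$, write $D=4^tD_0$ with $D_0\equiv 0,3\pmod4$ and $t$ maximal. Then $H^{(2)}(D)=R_{4,3}(D_0)/12$. This equals $2H(D_0)$ if $D_0\equiv3\pmod 8$, vanishes if $D_0\equiv 7\pmod 8$, and equals $g(D_0/4)/12=H(D_0)$ if $4\mid D_0$. We thus recover the other expression $H(D_0)\big(1-\big(\frac{-D_0}{2}\big)\big)$ for $H^{(2)}(D)$ given in \cite{LW}.
\end{remark}

\section{A proof of Theorem \ref{th:rho}}\label{sec:rho}
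Identify $\ZZ^4$ with the ring $\cL$ of quaternions with integer coordinates, and let $\cO=\cL+\ZZ\frac{1+i+j+k}{2}$ be the Hurwitz order. We use the following standard facts (see \cite[Chapters 11 and 13]{Voi}).
\begin{enumerate}
\item Every right ideal of $\cO$ is principal, and $\cO$ has $24$ units.
\item The elements of even norm form a two-sided ideal with quotient $\FF_4$. The preimage of $\FF_2$ is $\cL$, and each nonzero class contains $8$ units.
\item For each odd prime $p$ we have $\cO\otimes\ZZ_p\cong M_2(\ZZ_p)$, with the norm corresponding to the determinant. The only right ideal of norm $2^\nu$ in $\cO\otimes\ZZ_2$ is the set of elements whose norm is divisible by $2^\nu$.
\end{enumerate}

A pair $(x,y)$ counted by $\rho(n,r,m)$ gives an element $\gamma=x\bar y\in\cL$ of real part $r$ and norm $nm$. We fix any $\gamma\in\cL$ with this real part and norm, and count its factorizations $\gamma=\alpha\beta$ in $\cL$ with $\alpha$ of norm $n$.

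By (1), the factorizations in $\cO$ fall into families $(\alpha\varepsilon,\varepsilon^{-1}\beta)$ of size $24$, where $\varepsilon$ runs over the units. There is one family for each right ideal of norm $n$ containing $\gamma$. By (2), exactly $8\kappa$ members of each family lie in $\cL\times\cL$. Indeed, all do if $n$ and $m$ are even. Otherwise a factor of odd norm has class $1\in\FF_4$ for exactly $8$ units $\varepsilon$, and the other factor then has the same class as $\gamma$.

We count the ideals one prime at a time, using (3). The prime $2$ contributes a factor $1$. Let $p$ be odd, $\nu=\ord_p n$ and $\mu=\ord_p m$. Let $p^e,p^f$ be the elementary divisors of $\gamma\in M_2(\ZZ_p)$, with $e\leq f$. Then $p^e$ is the exact power of $p$ dividing $\gamma$, and $e+f=\nu+\mu$. (If $m=0$, read $e=f=\mu=\infty$ and $p^\infty=0$.) Taking column spans, we must count the subgroups of index $p^\nu$ in $\ZZ_p^2/(p^e\ZZ_p\oplus p^f\ZZ_p)$. If $\nu>\mu$, duality for finite abelian groups lets us exchange $\nu$ and $\mu$. So we may assume that $\nu\leq\mu$, and hence $\nu\leq f$. A lattice of index $p^\nu$ in $\ZZ_p^2$ has a unique basis
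$$
(p^s,0),\quad (t,p^{\nu-s}),\qquad 0\leq s\leq\nu,\quad 0\leq t<p^s.
$$
It always contains $(0,p^f)$, and it contains $(p^e,0)$ exactly when $s\leq e$. The local factor is therefore $1+p+\cdots+p^{\min(e,\nu,\mu)}$.

Consequently $\gamma$ has $8\kappa\sum d$ factorizations, where $d$ runs over the positive odd integers dividing $n$, $m$ and $\gamma$. Summing over $\gamma$, we obtain
$$
\rho(n,r,m)=8\kappa\sum_{\substack{d>0,\;2\nmid d\\ d\mid(n,r,m)}}d\,R_{4,3}\Big(\frac{nm-r^2}{d^2}\Big).
$$
Theorem \ref{th:Gauss} gives $R_{4,3}(D)=R_{4,3}(4D)=12H^{(2)}(4D)$, which completes the proof. \qed

\end{document}
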